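\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathrm{DNE}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\DNS}[1]{{#1}\text{-}\mathrm{DNS}}
\newcommand{\PNFT}[2]{\mathrm{PNFT}_{T}({#1},{#2})}
\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FV}[1]{\mathrm{FV}({#1})}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\vp}{\varphi}

\title{A short proof of the prenex normal form theorems\\
in semi-classical arithmetic}
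\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correcting a theorem of Akama et al., Fujiwara and Kurahashi determined
fragments of classical logic over which the formulas in $\E_k$ and $\U_k$
have prenex normal forms in $\Sigma_k$ and $\Pi_k$.
We give a short proof of their theorem.
It takes an arbitrary classical prenex normal form and verifies it
semi-classically, by Glivenko's theorem and one induction on the length of
the formula.
The same induction yields their theorem for formulas without disjunction.
We also give short proofs of their two principal characterization theorems.
\end{abstract}

\section{Introduction}
In classical arithmetic $\pa$, one can read off the level of a formula in the
arithmetical hierarchy from the way its quantifiers alternate.
In intuitionistic arithmetic $\ha$, the formula may have no prenex normal form
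at all.
Akama et al.~\cite{ABHK04} defined the classes $\E_k$ and $\U_k$ of formulas
whose quantifiers alternate as in $\Sigma_k$ and $\Pi_k$, and stated a prenex
normal form theorem for them over weak extensions of $\ha$.
Fujiwara and Kurahashi \cite{FK21} refuted the part on $\E_k$ (see also
\cite{Err20}) and proved the correct statement \cite[Theorem 5.3]{FK21}:
the principles $\DNE{\Sigma_k}$ and $\DNS{\U_k^+}$ suffice for $\E_k$, and
$\DNE{(\Pi_k\lor\Pi_k)}$ suffices for $\U_k$.
This theorem is used in \cite{FK23}, and the principles involved are studied
further by Nakata \cite{Nak26}.
Prenex normalization under the law of excluded middle for $\Sigma_n$ is
analyzed in \cite{FK25}.

The proof in \cite{FK21}, which is the only correct one known to us, builds the
normal form inside the semi-classical theory.
It first establishes semi-classical rules for combining and negating prenex
formulas.
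Then it proves two auxiliary normal form theorems simultaneously, by an
induction on formulas nested in an induction on $k$.
A second nested induction, on three simultaneous assertions, gives the theorem.

Our proof builds the normal form $\vp'$ of $\vp$ in classical logic.
Glivenko's theorem gives $\neg\neg(\vp\lr\vp')$ as soon as double negation
shift is available for the universal subformulas of $\vp$ and $\vp'$.
It then remains to show $\neg\neg\vp\to\vp$.
For this purpose one can ignore the antecedent of an implication, which is
the source of the auxiliary assertions in \cite{FK21}.
Moreover, the instances of double negation shift which are not axioms follow
from the induction hypothesis.
Thus one induction on formulas suffices, with $k$ fixed, and it treats
$\E_k$ and $\U_k$ in the same way.

The tools are old, and our contribution is the induction which combines them.
The role of double negation shift in Glivenko's theorem for predicate logic
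goes back to Kuroda \cite{Kur51} (see also \cite{Esp13}).
Baaz and Gamsakhurdia \cite{BG24} use the unrestricted shift in this way to
obtain prenex forms under double negation in certain G\"odel logics.
A negative translation also occurs in \cite[Section 6]{FK21}, where it serves
to prove a conservation theorem.

Section \ref{sec:prep} fixes the definitions, and Section \ref{sec:lem}
contains four elementary lemmata.
The main theorem (Theorem \ref{thm:main}) and its variant without disjunction
are proved in Section \ref{sec:pnft}.
The only result quoted for these proofs, apart from basic intuitionistic
reasoning, is the soundness of the G\"odel--Gentzen translation.
Sections \ref{sec:cons} and \ref{sec:char}, which are not needed for the main
theorem, prove the converses \cite[Theorems 7.3 and 7.11]{FK21}.
Statement numbers in \cite{FK21} refer to the arXiv version of September 2020.

\section{Preparation}\label{sec:prep}
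We use $\ha$ as in \cite[Section 1.3]{Tro73}, with symbols for all primitive
recursive functions.
The formula $\bot$ is prime, and $\neg\vp$ abbreviates $\vp\to\bot$.
Formulas may have free variables, and $\FV{\vp}$ is the set of those of $\vp$.
The letter $T$ denotes an extension of $\ha$ by sentences.

\begin{definition}
A word over $\{\exists,\forall\}$ is a \textbf{$\Sigma_k$-word} if it consists
of $k$ possibly empty blocks, the first made of $\exists$'s, the second of
$\forall$'s, and so on alternately.
Let $w^\perp$ be $w$ with $\exists$ and $\forall$ interchanged.
We call $w$ a \textbf{$\Pi_k$-word} if $w^\perp$ is a $\Sigma_k$-word.
The class $\Sigma_k$ (resp.\ $\Pi_k$) consists of the prenex formulas whose
prefix spells a $\Sigma_k$-word (resp.\ $\Pi_k$-word).
\end{definition}

\begin{definition}
The non-empty set $W(\vp)$ of words of a formula $\vp$ is given as follows:
\begin{itemize}
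\item if $\vp$ is prime, then $W(\vp)$ contains just the empty word;
\item $W(\alpha\land\beta):=W(\alpha\lor\beta):=W(\alpha)\cup W(\beta)$;
\item $W(\alpha\to\beta):=\{w^\perp\mid w\in W(\alpha)\}\cup W(\beta)$;
\item $W(Qx\,\alpha):=\{Qw\mid w\in W(\alpha)\}$ for $Q\in\{\exists,\forall\}$.
\end{itemize}
The class $\E_k^+$ (resp.\ $\U_k^+$) consists of the formulas all of whose
words are $\Sigma_k$-words (resp.\ $\Pi_k$-words).
Its subclass $\E_k$ (resp.\ $\U_k$) is obtained by requiring in addition that
some word has $k$ non-empty blocks.
\end{definition}

\begin{remark}\label{rem:classes}
These are the classes of \cite[Definition 2.11]{FK21}.
Indeed, contracting each run of $\exists$'s to $+$ and each run of $\forall$'s
to $-$ turns $W(\vp)$ into the set of alternation paths of $\vp$.
A word is a $\Sigma_k$-word exactly when its contraction is shorter than $k$,
or has length $k$ and does not begin with $-$; dually for $\Pi_k$.
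Allowing empty blocks is harmless, since one can insert vacuous quantifiers.
Likewise, a formula in $\E_k^+$ or $\U_k^+$ is moved into $\E_k$ or $\U_k$ by
conjoining $0=0$ with a suitable vacuous prefix.
\end{remark}

\begin{definition}
For a class $\Gamma$ of formulas, the following schemata consist of the
universal closures of the displayed formulas, where $\vp,\psi\in\Gamma$:
\[
\begin{array}{ll}
\LEM{\Gamma}: & \vp\lor\neg\vp;\\
\DNE{\Gamma}: & \neg\neg\vp\to\vp;\\
\DNE{(\Gamma\lor\Gamma)}: & \neg\neg(\vp\lor\psi)\to\vp\lor\psi;\\
\DNS{\Gamma}: & \forall x\,\neg\neg\vp\to\neg\neg\forall x\,\vp.
\end{array}
\]
A formula $\vp$ is \textbf{stable} in $T$ if $T\vdash\neg\neg\vp\to\vp$.
\end{definition}

Recall that prime formulas are stable, that stability is preserved by $\land$,
$\forall$ and provable equivalence, and that $\alpha\to\beta$ is stable
whenever $\beta$ is.

The G\"odel--Gentzen translation $\vp^g$ is obtained from $\vp$ by putting
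$\neg\neg$ in front of each prime, disjunctive or existential subformula.

\begin{proposition}[G\"odel, Gentzen; see {\cite[Section 1.10]{Tro73}}]
\label{prop:gg}
If $\pa\vdash\vp$, then $\ha\vdash\vp^g$.
\end{proposition}

\section{Basic lemmata}\label{sec:lem}
The first three lemmata are routine and known (cf.\ \cite[Lemma 4.5]{FK21},
\cite{FK24} and \cite[Lemma 4.4]{FK21} respectively).
We include their proofs.

\begin{lemma}\label{lem:sub}
Let $\Gamma$ be one of $\E_k^+$ and $\U_k^+$, and let $\Gamma'$ be the other.
\begin{enumerate}
\item\label{sub1}
The immediate subformulas of a formula in $\Gamma$ are in $\Gamma$, except
that the antecedent of an implication is in $\Gamma'$.
\item\label{sub2}
If $\exists x\,\psi\in\U_k^+$, then $k\geq2$ and $\exists x\,\psi\in\E_{k-1}^+$.
If $\forall x\,\psi\in\E_k^+$, then $k\geq2$ and $\forall x\,\psi\in\U_{k-1}^+$.
\item\label{sub3}
If $\forall x\,\psi$ is a subformula of a formula in $\Gamma$, then
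$\psi\in\U_k^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{sub1}: This is clear from the definition of $W$, as $\Sigma_k$-words and
$\Pi_k$-words remain such when their first letter is deleted.

\eqref{sub2}: A $\Pi_k$-word beginning with $\exists$ has an empty first block,
so it is a non-empty $\Sigma_{k-1}$-word. The other claim is dual.

\eqref{sub3}: By \eqref{sub1}, $\forall x\,\psi\in\E_k^+\cup\U_k^+$.
By \eqref{sub2}, $\forall x\,\psi\in\U_k^+$. Apply \eqref{sub1} again.
\end{proof}

\begin{lemma}\label{lem:classical}
Every formula in $\E_k^+$ (resp.\ $\U_k^+$) is equivalent over $\pa$ to a
formula in $\Sigma_k$ (resp.\ $\Pi_k$) with the same free variables.
\end{lemma}
\begin{proof}
We use induction on the formula, for all $k$, with Lemma \ref{lem:sub}.
Prime formulas are prenex.
For a binary connective, replace both components by their prenex forms.
Rewrite $\alpha\to\beta$ as $\neg\alpha\lor\beta$, and move this negation
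through the prefix of $\alpha$.
We now have a conjunction or disjunction of two formulas in $\Sigma_k$
(resp.\ $\Pi_k$).
Give their bound variables distinct fresh names, and pull out the two first
blocks, then the two second blocks, and so on.

If $\exists x\,\psi\in\E_k^+$, put $\exists x$ in front of the $\Sigma_k$ form
of $\psi$.
If $\exists x\,\psi\in\U_k^+$, then it is in $\E_{k-1}^+$, and the same step
gives a form in $\Sigma_{k-1}\subseteq\Pi_k$.
The case of $\forall$ is dual.
\end{proof}

\begin{lemma}\label{lem:or}
For $k>0$, a disjunction of two formulas in $\Sigma_k$ is equivalent over
$\ha$ to a formula in $\Sigma_k$.
\end{lemma}
\begin{proof}
By renaming and inserting vacuous quantifiers, we may assume that the two
formulas are $P\delta_0$ and $P\delta_1$ with a common prefix $P$.
Let $z$ be fresh.
Distinguishing the cases $z=0$ and $z\neq0$, we see that their disjunction is
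equivalent to
$\exists z\,P\bigl((z=0\land\delta_0)\lor(z\neq0\land\delta_1)\bigr)$.
\end{proof}

The last lemma is the usual proof of Glivenko's theorem from double negation
shift, keeping track of the instances used.

\begin{lemma}\label{lem:gliv}
Suppose that $\pa\vdash\vp$ and that $T$ proves
\begin{equation}\label{eq:shift}
\forall x\,\neg\neg\psi\to\neg\neg\forall x\,\psi
\end{equation}
for every subformula $\forall x\,\psi$ of $\vp$. Then $T\vdash\neg\neg\vp$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:gg}, it is enough to show
$T\vdash\chi^g\lr\neg\neg\chi$ for all subformulas $\chi$ of $\vp$.
This follows by induction on $\chi$.
The prime case holds by definition.
For $\land$ and $\to$, use that $\neg\neg$ commutes with them.
For $\lor$ and $\exists$, use the intuitionistic equivalences
\[
\neg\neg(\neg\neg\alpha\lor\neg\neg\beta)\lr\neg\neg(\alpha\lor\beta),
\qquad
\neg\neg\exists x\,\neg\neg\alpha\lr\neg\neg\exists x\,\alpha.
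\]
For $\forall$, use \eqref{eq:shift}, whose converse holds intuitionistically.
\end{proof}

\section{Prenex normal form theorems}\label{sec:pnft}

\begin{theorem}[{\cite[Theorem 5.3]{FK21}}]\label{thm:main}
Let $k\geq0$.
\begin{enumerate}
\item\label{mainE}
Every $\vp\in\E_k^+$ has a $\vp'\in\Sigma_k$ with $\FV{\vp}=\FV{\vp'}$ and
\[
\ha+\DNE{\Sigma_k}+\DNS{\U_k^+}\vdash\vp\lr\vp'.
\]
\item\label{mainU}
Every $\vp\in\U_k^+$ has a $\vp'\in\Pi_k$ with $\FV{\vp}=\FV{\vp'}$ and
\[
\ha+\DNE{(\Pi_k\lor\Pi_k)}\vdash\vp\lr\vp'.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
For $k=0$, take $\vp'\equiv\vp$.
Fix $k>0$ and one of the two items.
Let $T$ be its theory, and let $(\Gamma,\Delta)$ be $(\E_k^+,\Sigma_k)$ or
$(\U_k^+,\Pi_k)$ accordingly.
Every formula in $\Delta$ is stable in $T$; for item \ref{mainU}, note that
$\pi$ is equivalent to $\pi\lor\pi$.
By Lemma \ref{lem:classical}, it suffices to prove the following by induction
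on the length of $\vp\in\Gamma$:
\begin{equation}\label{eq:claim}
\text{if $\vp'\in\Delta$ and $\pa\vdash\vp\lr\vp'$, then $T\vdash\vp\lr\vp'$.}
\end{equation}
By the induction hypothesis and Lemma \ref{lem:classical}, each formula in
$\Gamma$ shorter than $\vp$ is equivalent over $T$ to one in $\Delta$, and so
is stable.
Let $\vp'$ be as in \eqref{eq:claim}.

\medskip\noindent
\emph{Step 1: $T\vdash\neg\neg(\vp\lr\vp')$.}
By Lemma \ref{lem:gliv}, we need \eqref{eq:shift} for each subformula
$\forall x\,\psi$ of $\vp$ or $\vp'$.
Note that \eqref{eq:shift} is trivial when $\psi$ is stable.
If $\forall x\,\psi$ occurs in $\vp'$, then $\psi\in\Delta$, so $\psi$ is stable.
If it occurs in $\vp$, then $\psi\in\U_k^+$ by
Lemma \ref{lem:sub}.\eqref{sub3}.
For item \ref{mainE}, \eqref{eq:shift} is then given by $\DNS{\U_k^+}$.
For item \ref{mainU}, $\psi$ is in $\Gamma$ and shorter than $\vp$, so it is
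stable.

\medskip\noindent
\emph{Step 2: $\vp$ is stable.}
This is clear if $\vp$ is prime.
In the following cases, $\beta$ and $\gamma$ are in $\Gamma$ by
Lemma \ref{lem:sub}.\eqref{sub1}, so the induction hypothesis applies to them.

The case of $\beta\land\gamma$, $\alpha\to\beta$ or $\forall x\,\beta$:
Since $\beta$ and $\gamma$ are stable, so is $\vp$.

The case of $\beta\lor\gamma$:
Over $T$, $\vp$ is equivalent to a disjunction of two formulas in $\Delta$.
This is stable by Lemma \ref{lem:or} for item \ref{mainE}, and by
$\DNE{(\Pi_k\lor\Pi_k)}$ for item \ref{mainU}.

The case of $\exists x\,\beta$:
Put $j:=k$ for item \ref{mainE} and $j:=k-1$ for item \ref{mainU}.
Then $\Sigma_j\subseteq\Delta$, and Lemma \ref{lem:sub} gives $j>0$ and
$\beta\in\E_j^+$.
By Lemma \ref{lem:classical}, $\beta$ is equivalent over $\pa$ to some
$\sigma\in\Sigma_j$, and by the induction hypothesis it is so over $T$.
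Hence $\vp$ is equivalent to $\exists x\,\sigma\in\Sigma_j\subseteq\Delta$,
which is stable.

\medskip
By Step 1, $T\vdash\neg\neg\vp\lr\neg\neg\vp'$.
Since $\vp$ and $\vp'$ are both stable, $T\vdash\vp\lr\vp'$.
\end{proof}

\begin{remark}
By \eqref{eq:claim}, any formula in the required class which is equivalent to
$\vp$ over $\pa$ is equivalent to it over the semi-classical theory.
\end{remark}

\begin{theorem}[{\cite[Theorem 5.7]{FK21}}]\label{thm:df}
If $\vp$ does not contain $\lor$, then the theories in items \ref{mainE} and
\ref{mainU} of Theorem \ref{thm:main} can be weakened to $\ha+\DNE{\Sigma_k}$
and $\ha+\DNE{\Sigma_{k-1}}$ (just $\ha$ for $k=0$) respectively.
\end{theorem}
\begin{proof}
Let $k>0$, and run the same induction with $\Gamma$ restricted to formulas
without $\lor$.
The case of $\beta\lor\gamma$ disappears.
Outside that case, the proof of item \ref{mainU} used only that the formulas
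in $\Pi_k$ are stable.
This follows from $\DNE{\Sigma_{k-1}}$, since $\forall$ preserves stability.
The proof of item \ref{mainE} used $\DNS{\U_k^+}$ only in Step 1, for formulas
$\psi\in\U_k^+$ which now contain no $\lor$.
These are stable in $\ha+\DNE{\Sigma_k}$ by the item just proved.
\end{proof}

\section{A conservation result}\label{sec:cons}
For the converses we need one conservation lemma.
Its method is that of Friedman \cite{Fri78}, combined with the negative
translation as in \cite{Ishi00} and \cite[Section 3]{FK23}.

Given a formula $\rho$, write $J\alpha$ for $(\alpha\to\rho)\to\rho$.
If no free variable of $\rho$ is bound in $\vp$, define $\vp^\rho$ like $\vp^g$,
but inserting $J$ in place of $\neg\neg$.
Note $\ha\vdash\bot^\rho\lr\rho$.

\begin{lemma}[cf.\ {\cite[Proposition 4]{Ishi00}}]\label{lem:rho}
Whenever $\vp^\rho$ is defined, the following hold:
\begin{enumerate}
\item\label{rho1} $\ha\vdash J\vp^\rho\to\vp^\rho$, and hence
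$\ha\vdash\rho\to\vp^\rho$;
\item\label{rho2} if $\pa\vdash\vp$, then $\ha\vdash\vp^\rho$;
\item\label{rho3} if $\vp$ is prenex, then $\ha\vdash\vp\to\vp^\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{rho1}: Use induction on $\vp$ and $JJ\alpha\to J\alpha$.

\eqref{rho2}: Translate a natural deduction of $\vp$ whose bound variables and
eigenvariables are not free in $\rho$.
Item \ref{rho1} justifies the translations of $\lor$-elimination,
$\exists$-elimination and the rules for $\bot$, including reductio ad absurdum.
The other rules are immediate, using $\alpha\to J\alpha$.
Induction axioms become induction axioms.
The remaining axioms have the form $P_1\land\dots\land P_n\to P$ with $n\geq0$
and $P_i,P$ prime, and imply their translations.

\eqref{rho3}: The matrix $\delta$ of $\vp$ is equivalent over $\ha$ to a prime
formula $P$.
By \eqref{rho2}, $\ha\vdash\delta^\rho\lr JP$, so
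$\ha\vdash\delta\to\delta^\rho$.
Now add the quantifiers one at a time.
\end{proof}

\begin{lemma}\label{lem:cons}
Let $\ha\subseteq T\subseteq\pa$.
Suppose that $T\vdash\theta\lor\neg\theta$ and that each of $\psi$ and
$\neg\theta$ is equivalent over $T$ to a prenex formula.
If $\pa\vdash\psi\to\exists\ol{y}\,\theta$, then
$T\vdash\psi\to\exists\ol{y}\,\theta$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is prenex.
Let $\eta$ be a prenex form of $\neg\theta$ over $T$, and put
$\rho:\equiv\exists\ol{y}\,\theta$.
Rename the bound variables of $\psi$ and $\eta$ so that they are not free
in $\rho$.
Since $\pa\vdash\psi\land\forall\ol{y}\,\eta\to\bot$, Lemma \ref{lem:rho} gives
\[
\ha\vdash\psi\land\forall\ol{y}\,\eta^\rho\to\rho.
\]
In $T$ we have $\theta\lor\eta$.
The first disjunct implies $\rho$, so both disjuncts imply $\eta^\rho$ by
Lemma \ref{lem:rho}.
Hence $T\vdash\forall\ol{y}\,\eta^\rho$, and $T\vdash\psi\to\rho$ follows.
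\end{proof}

\section{Characterizations}\label{sec:char}
\begin{notation}
As in \cite{FK21}, $\PNFT{\Gamma}{\Delta}$ means that each formula in $\Gamma$
is equivalent over $T$ to one in $\Delta$ with the same free variables.
By Remark \ref{rem:classes}, it makes no difference whether $\Gamma$ is
$\U_j$ or $\U_j^+$, and likewise for $\E_j$.
\end{notation}

In both theorems below, the ``only if'' part follows from
Theorem \ref{thm:main}, and the case $k=0$ is trivial.
So we prove the ``if'' parts for $k>0$.

\begin{theorem}[{\cite[Theorem 7.3]{FK21}}]
Let $\ha\subseteq T\subseteq\pa$.
Then $T$ proves $\DNE{(\Pi_k\lor\Pi_k)}$ if and only if $\PNFT{\U_j}{\Pi_j}$
holds for every $j\leq k$.
\end{theorem}
\begin{proof}
We show by induction on $j<k$ that $T\vdash\chi\lor\neg\chi$ for all
$\chi\in\Sigma_j\cup\Pi_j$.
For $j=0$ this holds in $\ha$.
For $j>0$, the formula $\chi\lor\neg\chi\in\U_{j+1}^+$ is equivalent over $T$
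to some $\forall\ol{x}\,\exists\ol{y}\,\theta$ with $\theta\in\Pi_{j-1}$.
Thus $\pa\vdash\exists\ol{y}\,\theta$.
The induction hypothesis gives $T\vdash\theta\lor\neg\theta$, and
$\neg\theta\in\U_j^+$ has a prenex form over $T$.
By Lemma \ref{lem:cons} with $\psi\equiv(0=0)$, we get
$T\vdash\exists\ol{y}\,\theta$, and so $T\vdash\chi\lor\neg\chi$.

Consequently the formulas in $\Sigma_{k-1}$ are stable in $T$, and hence so
are those in $\Pi_k$.
A disjunction of two formulas in $\Pi_k$ lies in $\U_k^+$.
It is therefore equivalent over $T$ to a formula in $\Pi_k$, and is stable.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.11]{FK21}}]
Let $\ha\subseteq T\subseteq\pa$, with $T\vdash\LEM{\Pi_{k-1}}$ if $k>0$.
Then $T$ proves $\DNE{\Sigma_k}$ and $\DNS{\U_k^+}$ if and only if
$\PNFT{\E_j}{\Sigma_j}$ holds for every $j\leq k$.
\end{theorem}
\begin{proof}
Let $\alpha,\beta\in\E_k^+$.
Over $T$, $\beta$ is equivalent to some $\exists\ol{y}\,\theta$ with
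$\theta\in\Pi_{k-1}$, and both $\alpha$ and $\neg\theta\in\E_k^+$ have prenex
forms.
By Lemma \ref{lem:cons}, $\pa\vdash\alpha\to\beta$ implies
$T\vdash\alpha\to\beta$.
Apply this to $\neg\neg\sigma\to\sigma$ for $\sigma\in\Sigma_k$, and to
$\neg\forall x\,\psi\to\neg\forall x\,\neg\neg\psi$ for $\psi\in\U_k^+$.
The latter is intuitionistically equivalent to \eqref{eq:shift}.
\end{proof}

\end{document}
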